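\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\parskip \medskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb{N}_0}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Trading sleep for particles in activated random walks:\\
a short proof of continuity and uniform strict monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of two theorems of Taggi on activated random walks: the
critical density is continuous in the deactivation rate $\lambda$, with slope at
most $1/(\lambda(1+\lambda))$, and lower bounds on the jump odometer do not
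become less likely along half-lines of that slope in the phase diagram. The proof
compares two systems directly, one vertex at a time, and needs neither Russo's
formula nor a differential inequality. It applies to every increasing event of
the jump odometer.
\end{abstract}

\section{Introduction}

Activated random walk (ARW) is a conservative particle system which serves as a
model of self-organised criticality. It is defined on an infinite, connected,
locally finite graph $G=(V,E)$. Initially the vertices carry independent Poisson
numbers of active particles, with mean $\mu\in[0,\infty)$, the \emph{particle
density}. Active particles perform independent simple random walks with jump rate
one. An active particle which is alone at its vertex falls asleep at rate
$\lambda\in(0,\infty)$, the \emph{deactivation rate}. It then stays still until
another particle arrives and wakes it.

Suppose that $G$ is \emph{unimodular}, that is, its automorphism group is
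transitive and unimodular. Then the process is well defined \cite{RT}, and we
write $\mathbb{P}_{\lambda,\mu}$ for its law. The system \emph{fixates} if only
finitely many jumps are made from each vertex, and is \emph{active} otherwise.
The \emph{critical density} is
\[
\mu_c(\lambda):=\inf\{\mu\ge 0:\ \mathbb{P}_{\lambda,\mu}(\text{ARW is active})>0\}.
\]
Rolla and Sidoravicius \cite{RS} established a zero-one law for activity and its
monotonicity in each parameter separately. Shellef \cite{Shellef} showed that
$\mu_c\le1$. Stauffer and Taggi \cite{ST} showed that
$\mu_c(\lambda)\ge\lambda/(1+\lambda)$ on amenable transitive graphs, and the
proof that $\mu_c<1$ on every $\mathbb{Z}^d$ was completed in \cite{AFG}. The
regularity of the critical curve is the subject of the following result.

\begin{theorem}[Taggi {\cite[Theorem 1.1]{Taggi}}]\label{thm:continuity}
Let $G$ be unimodular. Then $\mu_c$ is continuous on $(0,\infty)$ and, for every
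$\lambda>0$,
\[
\limsup_{\delta\to0}\frac{\mu_c(\lambda+\delta)-\mu_c(\lambda)}{\delta}
\le\frac{1}{\lambda(1+\lambda)} .
\]
\end{theorem}

The purpose of this note is to give a short proof of this theorem and of the
monotonicity theorem behind it.

\subsection{Strict monotonicity properties}

Let $K\subset V$ be finite, and let $M_K(x)$ be the number of jumps from $x\in K$
when particles are stopped on leaving $K$. This \emph{jump odometer} is
constructed in Section~\ref{sec:representation}, on any graph, under a measure
$\cP_{\lambda,\mu}$. Following \cite{Taggi}, an event of the form
$\{M_K(x)\ge H(x)\text{ for all }x\in K\}$ is called \emph{relevant}. The next
theorem says how many additional particles are enough to make up for a higher
deactivation rate. Put
\[
p_\lambda:=\frac{\lambda}{1+\lambda}.
\]

\begin{theorem}\label{thm:monotonicity}
Let $G$ be infinite, connected and locally finite. Let $\lambda,\lambda'>0$ and
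$\mu'\ge\mu\ge0$ satisfy
\begin{equation}\label{eq:condition}
e^{-(\mu'-\mu)}\,p_{\lambda'}\le p_\lambda .
\end{equation}
Then, for every finite $K\subset V$ and every increasing set $U\subset\N^K$,
\begin{equation}\label{eq:domination}
\cP_{\lambda,\mu}(M_K\in U)\le\cP_{\lambda',\mu'}(M_K\in U).
\end{equation}
In particular, $\cP_{\lambda,\mu}(\mathcal A)\le\cP_{\lambda',\mu'}(\mathcal A)$
for every relevant event $\mathcal A$ whenever
\begin{equation}\label{eq:cone}
\lambda'\ge\lambda\qquad\text{and}\qquad
\mu'\ge\mu+\frac{\lambda'-\lambda}{\lambda(1+\lambda)} .
\end{equation}
\end{theorem}

The last sentence is \cite[Theorem 1.2]{Taggi}, in the form for general graphs
given in the closing remark of that paper. For relevant events, the condition
\eqref{eq:condition} can also be obtained by integrating the differential
inequality proved there. So the contribution of this note is the proof.

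\subsection{Proof method: replacing one vertex at a time}

The argument in \cite{Taggi} adapts the essential enhancement technique from
percolation. It proves a Russo formula for each parameter, compares the two
kinds of pivotal events, and integrates the resulting differential inequality.
We are not aware of another proof.

Our argument has three steps. \emph{First}, $M_K$ is the least solution of a
system of inequalities, one for each vertex. Sleep instructions enter the system
only through independent Bernoulli variables, called marks, and a candidate
solution reads just one mark at each vertex. \emph{Second}, once everything but
the marks at one vertex is fixed, the existence of a solution in a given set is
either certain or equivalent to the presence of a one among certain marks. This
lets us change the law of the marks vertex by vertex. \emph{Third}, adding a
particle at a vertex produces at least as much activity as erasing all the marks
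there. Erasing them all together, with some probability, makes a one less likely
to be present than erasing them independently with that probability. Independent
erasure simply lowers $\lambda$.

Each step has antecedents. The first is a form of the least action principle
\cite{RS}. Hoffman, Johnson and Junge \cite[Section 2.2]{HJJ} state that principle
for odometers which need not come from a sequence of topplings, as we do, and a
fixed point equation for the jump odometer appears in \cite{RRS}. The grouping of
sleep instructions between consecutive jumps is taken from \cite{Taggi}. So are
the ideas that only the last group reached at a vertex matters and that an extra
particle overrides it; for the latter see also \cite[Section 3]{ST}. The second
step is the argument of McDiarmid's clutter percolation theorem \cite{McDiarmid},
and our use of it parallels Hammersley's comparison of site and bond dilution
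\cite{Hammersley}. Johnson and Junge \cite{JJ} compare frog models by changing
one vertex at a time. We prove all three steps in full.

The method does not address the two problems left open in \cite{Taggi}, namely
whether $\mu_c$ is strictly increasing and whether it is differentiable.

\emph{Organisation of the paper.} Section~\ref{sec:representation} sets up the
graphical representation. Section~\ref{sec:odometer} characterises the jump
odometer, Section~\ref{sec:comparison} contains the comparison lemma, and
Section~\ref{sec:proofs} proves the two theorems.

\section*{Notation}
We write $\N=\{0,1,2,\dots\}$, fix a root $o\in V$, and let $d_x$ be the degree
of $x$. Vectors are ordered coordinatewise. A set $U\subset\N^K$ is
\emph{increasing} if $u\in U$ and $v\ge u$ imply $v\in U$.

\section{Definitions and graphical representation}\label{sec:representation}

We use the Diaconis--Fulton representation, as in \cite{RS}.

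\subsection{Instructions and stabilisation}

Under $\cP_{\lambda,\mu}$, each vertex $x$ starts with $\eta(x)$ active particles
and carries an infinite stack of instructions. The variable $\eta(x)$ is Poisson
with mean $\mu$. An instruction at $x$ is `sleep' with probability $p_\lambda$,
and `jump to $y$' with probability $(1-p_\lambda)/d_x$ for each neighbour $y$.
All these variables are independent.

A vertex is \emph{unstable} if it hosts an active particle. An unstable vertex
$x$ may be \emph{toppled}, which means that its first unused instruction is
executed. The instruction `jump to $y$' moves one particle from $x$ to $y$ and
leaves all particles at $y$ active. The instruction `sleep' puts the particle at
$x$ to sleep if it is alone, and has no effect otherwise.

To \emph{stabilise} a finite set $K$, we topple unstable vertices of $K$, in any
order, until there are none. We work on the almost sure event that every stack
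contains infinitely many jumps to each neighbour, and on this event the procedure
ends. Otherwise the vertices toppled infinitely often would form a finite
nonempty set. A vertex outside this set and adjacent to it would accumulate
infinitely many particles, whereas $K$ initially contains finitely many.

Let $M_K(x)$ be the number of jump instructions used at $x\in K$ in the
stabilisation. Lemma~\ref{lem:least} will show that it does not depend on the
order of the topplings. A stabilisation of $K$ can be continued to one of any
larger finite set, so $M_K(x)$ is nondecreasing in $K$. We put
$M(x):=\lim_{K\uparrow V}M_K(x)$.

\subsection{Jumps and marks}

For $k\ge1$, let $J_x(k)$ be the destination of the $k$th jump instruction at
$x$. For $k\ge0$, define the \emph{mark}
\[
\sigma_x(k):=\one\{\text{the $(k+1)$th jump instruction at $x$ comes directly
after a sleep instruction}\}.
\]
Cutting each stack after every jump instruction gives i.i.d.\ blocks, each made
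of a geometric number of sleep instructions and an independent uniform jump.
Hence $\eta$, $J$ and $\sigma$ are independent, the law of $J$ does not depend on
$(\lambda,\mu)$, and the marks are i.i.d.\ Bernoulli variables with parameter
$p_\lambda$.

\subsection{Activity and fixation}\label{sec:facts}

We quote two standard facts about ARW on a unimodular graph. They serve only to
identify $\mu_c$ in the representation and to ensure that it is finite, and are
not used for Theorem~\ref{thm:monotonicity}.
\begin{enumerate}
\item[(F1)] $\mathbb{P}_{\lambda,\mu}(\text{ARW is active})
=\cP_{\lambda,\mu}(M(o)=\infty)$. See \cite{RS} for $\mathbb{Z}^d$ and
\cite[Lemma 2.4]{ST} for transitive graphs. These references count all the
instructions used at $o$. That number is infinite exactly when $M(o)$ is, since
the stack contains infinitely many jumps.
\item[(F2)] If $\mu>1$, then ARW is almost surely active for every $\lambda$
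\cite[Theorem 3.1]{Shellef}.
\end{enumerate}

\section{Properties of the jump odometer}\label{sec:odometer}

Fix a finite set $K\subset V$. For $u\in\N^K$ and $x\in K$, let
\[
N_x(u):=\eta(x)+\sum_{y\in K}\sum_{k=1}^{u(y)}\one\{J_y(k)=x\}-u(x).
\]
If $u(y)$ jumps have been made from each $y\in K$, then $N_x(u)$ is the number of
particles at $x$. It depends on $\eta$ and $J$ but not on the marks, and it is
nondecreasing in $u(y)$ for $y\ne x$.

\begin{definition}
A vector $u\in\N^K$ is \emph{admissible} if $N_x(u)\le\sigma_x(u(x))$ for every
$x\in K$.
\end{definition}

\begin{lemma}[Least action principle]\label{lem:least}
$M_K$ is the least admissible vector.
\end{lemma}

\begin{proof}
Fix a stabilisation of $K$. At its end, each $x\in K$ is empty or hosts a single
sleeping particle. In the first case $N_x(M_K)=0$. In the second case
$N_x(M_K)=1$ and, as all particles started active, the last instruction used at
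$x$ was a sleep instruction, so $\sigma_x(M_K(x))=1$. Thus $M_K$ is admissible.

Now let $u$ be admissible and suppose that $M_K\not\le u$. Consider the first
toppling which makes the number of jumps from some vertex $x$ exceed $u(x)$. The
vector $v$ of jump counts just before it satisfies $v\le u$ and $v(x)=u(x)$.
Since $x$ is unstable at this moment,
\[
1\le N_x(v)\le N_x(u)\le\sigma_x(u(x))\le1 .
\]
So $x$ hosts exactly one particle, and the previous toppling of $x$ used a sleep
instruction. At that previous toppling $x$ was occupied, and no particle has left
$x$ since. Hence the particle was alone and fell asleep, and no other particle
has arrived to wake it. This contradicts the instability of $x$.
\end{proof}

\section{The comparison lemma}\label{sec:comparison}

In this section $\eta$ and $J$ are fixed, so the integers $N_x(u)$ are
deterministic. An \emph{array} is an element $s=(s_x(k))$ of
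$\{0,1\}^{K\times\N}$, and $s_x$ is its \emph{row} at $x$. A row \emph{hits}
$R\subset\N$ if it equals one at some $k\in R$. For $D\subset\N^K$, let
\[
\mathcal E_D:=\bigl\{s:\ \text{there is $u\in D$ such that
$N_x(u)\le s_x(u(x))$ for all $x\in K$}\bigr\}.
\]

\begin{lemma}[Comparison lemma]\label{lem:comparison}
Let $\sigma$ and $\tilde\sigma$ be random arrays, each with independent rows,
such that
\begin{equation}\label{eq:hit}
\bP(\tilde\sigma_x\text{ hits }R)\le\bP(\sigma_x\text{ hits }R)
\qquad\text{for all $x\in K$ and all finite $R\subset\N$.}
\end{equation}
Then $\bP(\tilde\sigma\in\mathcal E_D)\le\bP(\sigma\in\mathcal E_D)$ for every
$D\subset\N^K$.
\end{lemma}

\begin{proof}
By taking increasing limits, \eqref{eq:hit} holds for infinite $R$ too. Take the
two arrays independent, and replace the rows of $\sigma$ by those of
$\tilde\sigma$ one at a time. It suffices to show that no replacement increases
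the probability of $\mathcal E_D$.

When replacing the row at $x$, condition on the current rows at all $y\ne x$. Let
$D'$ be the set of $u\in D$ which satisfy the required inequality at every
$y\ne x$. If $N_x(u)\le0$ for some $u\in D'$, then $\mathcal E_D$ occurs whatever
the row at $x$ is. Otherwise, $\mathcal E_D$ occurs if and only if the row at $x$
hits
\[
R:=\{u(x):\ u\in D',\ N_x(u)=1\},
\]
and \eqref{eq:hit} applies.
\end{proof}

\section{Proof of Theorems \ref{thm:continuity} and \ref{thm:monotonicity}}
\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:monotonicity}]
Let $\eta,J,\sigma,\xi,\sigma'$ be independent under $\bP$. Here
$(\eta,J,\sigma)$ is distributed as under $\cP_{\lambda,\mu}$, the $\xi(x)$ are
i.i.d.\ Poisson with mean $\mu'-\mu$, and the $\sigma'_x(k)$ are i.i.d.\
Bernoulli with parameter $p_{\lambda'}$. Then $(\eta+\xi,J,\sigma')$ is
distributed as the corresponding triple under $\cP_{\lambda',\mu'}$. Let $M_K$
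and $M'_K$ be the least admissible vectors for these two triples. By
Lemma~\ref{lem:least} they have the laws of the two jump odometers. Throughout,
$N_x$ and $\mathcal E_D$ are defined from $(\eta,J)$.

Let $D:=\N^K\setminus U$. As $U$ is increasing, $D$ contains an admissible vector
if and only if it contains the least one. Therefore
\begin{equation}\label{eq:first}
\{M_K\in D\}=\{\sigma\in\mathcal E_D\}.
\end{equation}
In the second system, erase the marks at each vertex which received an extra
particle:
\[
\tilde\sigma_x(k):=\sigma'_x(k)\,\one\{\xi(x)=0\}.
\]
The vector $u=M'_K$ satisfies
$N_x(u)\le\sigma'_x(u(x))-\xi(x)\le\tilde\sigma_x(u(x))$ for all $x\in K$.
Therefore
\begin{equation}\label{eq:second}
\{M'_K\in D\}\subset\{\tilde\sigma\in\mathcal E_D\}.
\end{equation}

The rows of $\tilde\sigma$ are independent of each other and of $(\eta,J)$. To
check \eqref{eq:hit}, let $R$ be finite and nonempty, and put
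$\theta:=e^{-(\mu'-\mu)}\le1$. The function $f(t):=1-(1-t)^{|R|}$ is increasing
and concave on $[0,1]$, with $f(0)=0$. Hence, by \eqref{eq:condition},
\[
\bP(\tilde\sigma_x\text{ hits }R)=\theta f(p_{\lambda'})
\le f(\theta p_{\lambda'})\le f(p_\lambda)=\bP(\sigma_x\text{ hits }R).
\]
Applying Lemma~\ref{lem:comparison} conditionally on $(\eta,J)$, and using
\eqref{eq:first} and \eqref{eq:second}, we obtain
$\bP(M'_K\in D)\le\bP(M_K\in D)$. This is \eqref{eq:domination}.

Finally, a relevant event has the form $\{M_K\in U\}$ with $U$ increasing, and
\eqref{eq:cone} implies \eqref{eq:condition} because, for $\lambda'\ge\lambda$,
\begin{equation}\label{eq:log}
\log\frac{p_{\lambda'}}{p_\lambda}=\int_\lambda^{\lambda'}\frac{dt}{t(1+t)}
\le\frac{\lambda'-\lambda}{\lambda(1+\lambda)} .
\end{equation}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:continuity}]
Apply \eqref{eq:domination} to the event $\{M_K(o)\ge h\}$, let $K\uparrow V$,
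and then let $h\to\infty$. This shows that, whenever $\mu'\ge\mu$ and
\eqref{eq:condition} holds,
\[
\cP_{\lambda,\mu}(M(o)=\infty)\le\cP_{\lambda',\mu'}(M(o)=\infty).
\]
Let $0<a<b$. The pairs $(\lambda,\mu)=(b,\mu)$ and $(\lambda',\mu')=(a,\mu)$
satisfy \eqref{eq:condition}, and so do $(\lambda,\mu)=(a,\mu)$ and
$(\lambda',\mu')=(b,\mu+\log(p_b/p_a))$. By (F1) and the identity in
\eqref{eq:log}, it follows that
\begin{equation}\label{eq:modulus}
\mu_c(a)\le\mu_c(b)\le\mu_c(a)+\int_a^b\frac{dt}{t(1+t)} .
\end{equation}
Since $\mu_c$ is finite by (F2), this proves continuity. Taking
$\{a,b\}=\{\lambda,\lambda+\delta\}$ gives, for $\delta\neq0$ of either sign with
$\lambda+\delta>0$,
\[
0\le\frac{\mu_c(\lambda+\delta)-\mu_c(\lambda)}{\delta}
\le\frac1\delta\int_\lambda^{\lambda+\delta}\frac{dt}{t(1+t)} .
\]
The right-hand side tends to $1/(\lambda(1+\lambda))$ as $\delta\to0$.
\end{proof}

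We close with remarks on the generality and the sharpness of the results.

\begin{remark}
On any infinite, connected, locally finite graph one can define, as in
\cite{Taggi},
\[
\zeta_c(\lambda):=\inf\{\mu\ge0:\ \cP_{\lambda,\mu}(M(o)=\infty)>0\}\in[0,\infty].
\]
The proof above gives \eqref{eq:modulus} for $\zeta_c$, without (F1) or (F2). So
if $\zeta_c$ is finite at one $\lambda>0$, then it is finite on $(0,\infty)$ and
satisfies both conclusions of Theorem~\ref{thm:continuity}.
\end{remark}

\begin{remark}
In Theorem~\ref{thm:monotonicity}, no weaker condition on
$(\lambda,\lambda',\mu'-\mu)$ can replace \eqref{eq:condition}. Indeed, for
$K=\{o\}$ we have $M_K(o)=0$ if and only if $\eta(o)\le\sigma_o(0)$, which has
probability $e^{-\mu}(1+\mu p_\lambda)$. If \eqref{eq:domination} holds with
$\mu'=\mu+t$ for all $\mu$, then
$e^{-t}(1+(\mu+t)p_{\lambda'})\le1+\mu p_\lambda$. Dividing by $\mu$ and letting
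$\mu\to\infty$ gives $e^{-t}p_{\lambda'}\le p_\lambda$.
\end{remark}

\end{document}
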